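\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\dH{\dim_{\mathcal{H}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Similar triangles and analytic interpolation]{Similar copies of triangles and analytic interpolation on Gaussian correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $\Delta$ is a non-degenerate triangle. Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner asked what Hausdorff dimension forces a subset of $\R^d$ to contain a similar copy of $\Delta$. We answer this question asymptotically for every acute or right triangle: the threshold is
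$$\left(\tfrac12+o(1)\right)d,\qquad d\rightarrow\infty.$$
The previous upper bound for a general triangle was $d-\epsilon(\Delta)$.

The proof uses a Gaussian quantity resembling Liu's $s$-amplitude to pass from approximate copies to exact ones. Approximate copies are found by analytic interpolation on the correlation between two Gaussian vectors.

We also obtain the following.
\begin{itemize}
\item If the largest angle $\alpha$ is obtuse, the threshold is at most $(\frac12-\cos\alpha+o(1))d$. The constant $\frac12$ fails for sufficiently flat triangles.
\item Every non-degenerate simplex has a similar copy in every compact set of dimension greater than $(1-c)d+1$, where $c>0$ depends only on the simplex.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Delta=\{p_0,\dots,p_k\}$ be a finite Euclidean set. A similar copy of $\Delta$ in $E\subset\R^d$ is a tuple $x_0,\dots,x_k\in E$ with $|x_i-x_j|=t|p_i-p_j|$ for some $t>0$ and all $i,j$. Denote
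$$\theta(d,\Delta):=\sup\{\dH E: E\subset\R^d \text{ is compact and contains no similar copy of }\Delta\}.$$
By work of Falconer \cite{Fal92}, Keleti \cite{Kel08} and Maga \cite{Mag11}, any given three-point pattern in $\R$ or $\R^2$ is avoided by some set of full dimension. Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite{HKK13} asked whether this persists in higher dimensions and, if not, what dimension guarantees a similar copy of three given points.

The first question is now settled. Iosevich and Liu \cite{IL19} treated equilateral triangles for $d\geq4$. Iosevich and Magyar \cite{IM23} then proved that $\theta(k+1,\Delta)<k+1$ for every non-degenerate simplex with $k+1$ vertices. Together with the Marstrand--Mattila slicing theorem, this gives
\begin{equation}\label{IM}
\theta(d,\Delta)\leq d-\epsilon(\Delta),\quad d\geq k+1,
\end{equation}
for a small constant $\epsilon(\Delta)>0$. In the other direction, M\'ath\'e \cite{Mat17} constructed sets of dimension $d/2$ without right triangles and without isosceles triangles. To our knowledge, \eqref{IM} is the best upper bound available for a general triangle, so the second question has remained wide open.

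Much smaller dimensions are known to give a positive measure set of configurations. See \cite{GI12}\cite{GILP15} for simplices, and \cite{OAI26} for the recently announced proof of the Falconer distance conjecture. Such results do not produce a shape prescribed in advance. For that one needs a lower bound for a counting form at one given point, and the known lower bounds require the measure to be very close to Lebesgue measure.

We use a quantity resembling the $s$-amplitude
$$A_s(\mu)=\sup_w\int|x-w|^{-s}\,d\mu(x),$$
introduced by Liu \cite{Liu22} in the study of projections. Unlike the Frostman constant, it behaves well in analytic families. Building on \cite{GI12}\cite{GGIP15}, Liu estimates a multi-linear form by placing all but two factors in $L^\infty$ and the other two in an energy space, and then interpolates analytically. We need a multi-linear estimate in which the constants are under control as $d\rightarrow\infty$, so we work with Gaussians.

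\begin{definition}
The Gaussian $s$-amplitude of a finite measure $\mu$ on $\R^d$ is
$$G_s(\mu):=\sup_{w\in\R^d,\ \tau>0}\ \tau^{s/2}\int e^{-\tau|x-w|^2/2}\,d\mu(x).$$
\end{definition}

One has $G_s(\mu)\leq (s/e)^{s/2}A_s(\mu)$. The amplitude enters our argument in three ways. Its extremal point selects a scale, it bounds oscillatory bilinear forms, and it bounds entropies.

\begin{thm}\label{thm-triangle}
Suppose $\Delta$ is a non-degenerate triangle with largest angle $\alpha$. Then $\theta(d,\Delta)\geq d/2$ for every $d\geq2$, and
$$\limsup_{d\rightarrow\infty}\frac{\theta(d,\Delta)}{d}\leq\frac12+\max\{0,-\cos\alpha\}.$$
\end{thm}

\begin{corollary}\label{cor-acute}
For every acute or right triangle $\Delta$,
$$\lim_{d\rightarrow\infty}\frac{\theta(d,\Delta)}{d}=\frac12.$$
\end{corollary}

The upper bound in Theorem \ref{thm-triangle} is nontrivial only when $\alpha<2\pi/3$. The next result covers the remaining triangles, as well as all simplices.

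\begin{thm}\label{thm-simplex}
Suppose $\Delta$ is a non-degenerate $k$-simplex, $k\geq2$, with volume $V$ and circumradius $R$. Then
$$\theta(d,\Delta)\leq(1-c)d+1,\quad\forall\,d\geq k,$$
where $c=c_k\,(V/R^k)^{48}$ and $c_k>0$ depends only on $k$.
\end{thm}

We have not optimized the exponent $48$. An affinely dependent set $\Delta$ satisfies a linear relation, and therefore $\theta(d,\Delta)=d$ by Theorem 6.1 in \cite{Mat17}. So there is a dichotomy: for any finite $\Delta$ with at least three points, either $d-\theta(d,\Delta)$ vanishes or it grows linearly in $d$. This can be compared with the theorem of Frankl and R\"odl \cite{FR90} that simplices are exponentially Ramsey.

Corollary \ref{cor-acute} does not extend to all triangles, and the constant $c$ in Theorem \ref{thm-simplex} has to depend on the shape.

\begin{prop}\label{prop-flat}
Let $\Delta_\alpha$ be the isosceles triangle with apex angle $\alpha$. Then
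$$\inf_{d\geq2}\frac{\theta(d,\Delta_\alpha)}{d}\rightarrow1,\quad\text{as }\alpha\rightarrow\pi.$$
\end{prop}

Our results have two limitations. They are asymptotic in $d$, with no rate in Corollary \ref{cor-acute}, so for instance $\theta(3,\Delta)$ remains unknown. Also we do not determine the asymptotics for any obtuse triangle.

The proof has two steps. In Section \ref{sec-exact} we show that, when $\dH E>(\frac12+\epsilon)d$, it is enough to find $\eta$-approximate copies with probability $e^{-Kd}$, where $K$ may be huge but must not depend on $\eta$. To find them, we perturb a point $x\in E$ by two correlated Gaussian noises, and resample $y,z\in E$ from the two noisy observations. For one value of the correlation the angle at $x$ is at most $\alpha$. For correlations near $-1$ it is larger than $\alpha$. Analytic interpolation shows that the angle cannot jump over $\alpha$.

{\bf Notation.}

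Constants do not depend on $d$, except in Section \ref{sec-examples}. We write $\gamma$ for the standard Gaussian measure on $\R^d$, $W_2$ for the quadratic Wasserstein distance, and $\mathcal D(\cdot\|\cdot)$ for relative entropy. For $a,b\in\R^d$ we use the normalized quantities $\langle a,b\rangle=a\cdot b/d$ and $\|a\|^2=|a|^2/d$.

\section{Preliminaries on Analytic Interpolation and Gaussian Noise}\label{sec-prelim}

\subsection{}
We use the two-constants theorem, which generalizes the three-lines lemma (see \cite{Ran95}, Chapter 4). Suppose $f$ is analytic in the unit disc, $|f|\leq M_1$ there, and $|f|\leq M_0\leq M_1$ on a compact interval $J\subset(-1,1)$ of positive length. Then
$$|f(z)|\leq M_0^{\omega(z)}M_1^{1-\omega(z)},$$
where $\omega$ is the harmonic measure of $J$ in the slit disc. Moreover $\omega(z)\rightarrow1$ as $z$ approaches $J$. This yields a substitute for the intermediate value theorem.

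\begin{prop}\label{prop-gap}
Suppose $\nu_\varrho$, $-1<\varrho<1$, are measures on $[-1,1]$ of mass at most $1$, and for every $t>0$ the function
$$L_t(\varrho)=\int e^{tr}\,d\nu_\varrho(r)$$
extends analytically to the unit disc with $|L_t|\leq e^t$. Suppose $-1\leq a<1$, $a<b$, and $\nu_\varrho((a,b))=0$ for all $\varrho$. If $\supp\nu_\varrho\subset[-1,a]$ for all $\varrho$ in an interval $[\varrho_0,\varrho_1]$ of positive length, then the same holds for all $\varrho\in[\varrho_0,1)$.
\end{prop}

To see this, let $\varrho^*$ be the supremum of those $\varrho'$ for which the conclusion holds on $[\varrho_0,\varrho']$, and assume $\varrho^*<1$. By continuity $|L_t|\leq e^{ta}$ on $J=[\varrho_0,\varrho^*]$. Hence
$$L_t(\varrho)\leq e^{t(\omega(\varrho)a+1-\omega(\varrho))},\quad\forall\,t>0.$$
At $\varrho^*$, and for all $\varrho$ slightly to its right, $\omega a+1-\omega<b$. Letting $t\rightarrow\infty$ gives $\nu_\varrho([b,\infty))=0$, and so $\supp\nu_\varrho\subset[-1,a]$. This contradicts the definition of $\varrho^*$.

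\subsection{}
Our analytic families come from Mehler's formula. Let $g,g'$ be standard Gaussian vectors with correlation $\varrho$ in each coordinate, and let $x$ be independent of them. If $A,B$ take values in the unit ball of a Euclidean space, expanding in Hermite polynomials gives
\begin{equation}\label{Mehler}
\E\,A(x,g)\cdot B(x,g')=\sum_{n\geq0}c_n\varrho^n,\qquad\sum_n|c_n|\leq1,
\end{equation}
with $c_n$ independent of $\varrho$. Varying the correlation in this way is standard in the study of chaos in disordered systems \cite{Cha14}.

\subsection{}\label{sub-channel}
Let $x$ have a compactly supported law $\mu$, and let $B_\tau$ be an independent Brownian motion in $\R^d$. Put $w_\tau=x+B_\tau/\tau$. Given $(w_{\tau'})_{\tau'\leq\tau}$, the law of $x$ is $\mu_{\tau,w_\tau}$, where
\begin{equation}\label{posterior}
d\mu_{\tau,w}(y):=\frac{e^{-\tau|y-w|^2/2}\,d\mu(y)}{\int e^{-\tau|y'-w|^2/2}\,d\mu(y')}.
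\end{equation}
Denote its mean by $m_\tau(w)$ and its covariance matrix by $\Sigma_\tau(w)$, and let
$$e(\tau):=\E|x-m_\tau(w_\tau)|^2.$$
We need two known identities. The first is due to Guo, Shamai and Verd\'u \cite{GSV05}, and for the second see \cite{PP09}:
\begin{equation}\label{IMMSE}
\int_0^Te(\tau)\,d\tau=2\,I(x;w_T),\qquad e'(\tau)=-\E\tr\big(\Sigma_\tau(w_\tau)^2\big).
\end{equation}
Here $I$ denotes mutual information. The process $\mu_{\tau,w_\tau}$ is Eldan's stochastic localization. The idea of using it to make covariances small is taken from \cite{Eld20}.

\section{Energy, Amplitude, and Normalized Measures}\label{sec-amplitude}

\begin{definition}
Let $0<s<d$. A compactly supported probability measure $\mu$ on $\R^d$ is called $s$-normalized if
\begin{equation}\label{normalized}
\int e^{-\tau|x-w|^2/2}\,d\mu(x)\leq(1+\tau)^{-s/2}\exp\left(-\frac{\tau|w|^2}{2(1+\tau)}\right),\quad\forall\,\tau>-1,\ w\in\R^d.
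\end{equation}
\end{definition}

When $s=d$, the Gaussian $\gamma$ satisfies \eqref{normalized} with equality. Every $s$-normalized measure has $G_s(\mu)\leq1$. Taking $w=0$, and either differentiating at $\tau=0$ or setting $\tau=-\frac12$, we get
\begin{equation}\label{moments}
\int|x|^2\,d\mu=s,\qquad\int e^{|x|^2/4}\,d\mu\leq2^{s/2}.
\end{equation}

\begin{prop}\label{prop-normalize}
If $E\subset\R^d$ is compact and $\dH E>s$, then some image of $E$ under a similarity supports an $s$-normalized measure.
\end{prop}

Take a Frostman probability measure $\mu_0$ on $E$ of exponent $s'>s$. The function
$$\tau^{s/2}\int e^{-\tau|x-w|^2/2}\,d\mu_0(x)$$
is continuous and is $O_{\mu_0}(\min\{\tau^{s/2},\tau^{(s-s')/2}\})$. It also tends to $0$ as $|w|\rightarrow\infty$, locally uniformly in $\tau$. So the supremum defining $G_s(\mu_0)$ is attained. After a similarity we may assume it is attained at $(w,\tau)=(0,1)$. Then $d\mu=e^{-|x|^2/2}d\mu_0/G_s(\mu_0)$ is a probability measure, and \eqref{normalized} follows from
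$$|x|^2+\tau|x-w|^2=(1+\tau)\Big|x-\frac{\tau w}{1+\tau}\Big|^2+\frac{\tau}{1+\tau}|w|^2.$$
This is a Gaussian form of the familiar passage to an extremal cube, used for pattern problems in \cite{KOS23}\cite{IM23}.

Next we let the width of the Gaussian be complex. The following estimate is the counterpart of the energy bound for complex Riesz potentials in \cite{Liu22}.

\begin{prop}\label{prop-bilinear}
Suppose $G_s(\mu)\leq1$, $\operatorname{Re}\zeta=1$, and $|f_1|,|f_2|\leq1$. Then
$$\left|\iint e^{-\zeta|x-y|^2/2}f_1(x)f_2(y)\,d\mu(x)\,d\mu(y)\right|\leq|\zeta|^{d/2-s}\mu(\R^d).$$
\end{prop}

Indeed, the integral equals
$$(2\pi\zeta)^{-d/2}\int e^{-|\xi|^2/(2\zeta)}\,\widehat{f_1\mu}(-\xi)\,\widehat{f_2\mu}(\xi)\,d\xi.$$
Put $\tau=|\zeta|^2$, so that $\operatorname{Re}(1/\zeta)=1/\tau$. By Cauchy-Schwarz the integral is at most $|\zeta|^{d/2}(\mathcal E_1\mathcal E_2)^{1/2}$, where the energies satisfy
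$$\begin{aligned}
\mathcal E_i&:=(2\pi\tau)^{-d/2}\int e^{-|\xi|^2/(2\tau)}|\widehat{f_i\mu}(\xi)|^2\,d\xi\\
&=\iint e^{-\tau|x-y|^2/2}f_i(x)\overline{f_i(y)}\,d\mu(x)\,d\mu(y)\leq\tau^{-s/2}\mu(\R^d).
\end{aligned}$$

\section{From Approximate Copies to Exact Copies}\label{sec-exact}

Let $M=\binom{k+1}{2}$ and
$$Q(x_0,\dots,x_k):=\big(\|x_i-x_j\|^2\big)_{i<j}\in\R^M.$$

\begin{prop}\label{prop-exact}
Suppose $\mu$ is $s$-normalized, $s\geq(\frac12+\epsilon)d$, and $\epsilon d\geq2M+4$. If $q\in[0,8]^M$ does not belong to $Q((\supp\mu)^{k+1})$, then
$$\mu^{k+1}\{|Q-q|_\infty\leq\eta\}\leq C_k^d\,(C_k\eta/\epsilon)^{\epsilon d/2},\quad\forall\,\eta>0.$$
\end{prop}

We may assume $eM\eta\leq\epsilon$, as otherwise the bound is trivial. Let $\rho$ be the image under $Q$ of the measure
$$\prod_{i<j}e^{-|x_i-x_j|^2/2}\,d\mu^{k+1}.$$
For $t\in\R^M$,
$$\widehat\rho(dt/2)=\int\prod_{i<j}e^{-(1+\sqrt{-1}\,t_{ij})|x_i-x_j|^2/2}\,d\mu^{k+1}.$$
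Choose the pair $(i,j)$ with the largest $|t_{ij}|$ and freeze the other variables. Each of the other factors has modulus at most $1$ and depends on at most one of $x_i,x_j$. Hence Proposition \ref{prop-bilinear} gives
$$|\widehat\rho(dt/2)|\leq(1+|t|_\infty^2)^{-\epsilon d/2}.$$

Let $N=\lceil\epsilon d/2\rceil$, so that $N+M+1\leq\epsilon d$. By Fourier inversion $\rho$ has a density $f\in C^N(\R^M)$, and for $|v|_\infty\leq\eta$,
$$|(v\cdot\nabla)^Nf|\leq(d/2)^{N+M}(M\eta)^N\int_{\R^M}(1+|t|_\infty^2)^{-(M+1)/2}\,dt.$$
The set $Q((\supp\mu)^{k+1})$ is compact and does not contain $q$, so $f$ vanishes near $q$. By Taylor's theorem and $N!\geq(N/e)^N$,
$$f(q+v)\leq C_k\,d^M\left(\frac{eM\eta d}{2N}\right)^N\leq C_k\,d^M\,(eM\eta/\epsilon)^{\epsilon d/2}.$$
On $\{|Q-q|_\infty\leq\eta\}$ the weight in the definition of $\rho$ is at least $e^{-9Md/2}$. Integrating in $v$ completes the proof.

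\section{Proof of Theorem \ref{thm-simplex}: Transport from the Gaussian}\label{sec-simplex}

We begin with the easier theorem. The use of transport and entropy below follows Marton's proof of the blowing-up lemma \cite{Mar86}.

The statement is trivial when $cd<1$, so assume $cd\geq1$. By taking $c_k$ small we have $c\leq\frac14$ and $d\geq8M+16$. Let $s=(1-c)d$. By Proposition \ref{prop-normalize}, it suffices to find a similar copy of $\Delta$ in the support of any $s$-normalized measure $\mu$.

First we show that $\mu$ is close to $\gamma$. Let $\mu'$ be the law of $\sqrt{1-c}\,x+\sqrt c\,g$, where $x\sim\mu$ and $g\sim\gamma$ are independent. Then $W_2(\mu,\mu')^2\leq2cd$ by \eqref{moments}. Applying \eqref{normalized} with $\tau=(1-c)/c$ gives
$$\frac{d\mu'}{d\gamma}\leq c^{(s-d)/2}.$$
Talagrand's inequality \cite{Tal96} states that $W_2(\mu',\gamma)^2\leq2\mathcal D(\mu'\|\gamma)$, and the right hand side is at most $cd\log(1/c)$. Therefore
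$$W_2(\mu,\gamma)\leq3c^{1/3}\sqrt d.$$
Let $P$ be the Markov kernel from $\gamma$ to $\mu$ given by an optimal coupling.

Rescale $\Delta\subset\R^k$ so that its vertices $p_i$ lie on the sphere of radius $1/\sqrt2$ centered at the origin. The Gram matrix $\Gamma$ of the unit vectors $(p_i,1/\sqrt2)\in\R^{k+1}$ satisfies
$$\det\Gamma=2^{-k-1}(k!)^2\,(V/R^k)^2.$$
Let $(X_0,\dots,X_k)$ be a centered Gaussian vector with covariance $\Gamma\otimes I_d$. Given this vector, draw $x_i\sim P(X_i,\cdot)$ independently. Put $q_{ij}=|p_i-p_j|^2\leq2$. Then $|X_i-X_j|^2/q_{ij}$ is chi-square with $d$ degrees of freedom, and by Cauchy-Schwarz,
$$\E\,\big|\|x_i-x_j\|^2-q_{ij}\big|\leq24c^{1/3}+3d^{-1/2}\leq27c^{1/3}.$$
So with $\eta=54Mc^{1/3}$, the event $\mathcal A=\{|Q-q|_\infty\leq\eta\}$ has probability at least $\frac12$.

The product kernel sends $\gamma^{k+1}$ to $\mu^{k+1}$. Applying the data processing inequality twice,
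$$\frac12\log\frac1{\mu^{k+1}(\mathcal A)}-\log2\leq\mathcal D\big(\operatorname{law}(x_0,\dots,x_k)\,\|\,\mu^{k+1}\big)\leq\frac d2\log\frac1{\det\Gamma}.$$
Hence $\mu^{k+1}(\mathcal A)\geq\frac14(\det\Gamma)^d$. If $\supp\mu$ contained no similar copy of $\Delta$, Proposition \ref{prop-exact} with $\epsilon=\frac14$ would give $\det\Gamma\leq C_k'\,c^{1/24}$. This is false when $c_k$ is small enough.

\section{Gaussian Observations in High Dimensions}\label{sec-observation}

In this section and the next two we prove the upper bound in Theorem \ref{thm-triangle}. Let $\lambda\geq1$ be the ratio of the two sides adjacent to the angle $\alpha$, and let $\beta=\max\{0,-\cos\alpha\}$. Since the opposite side is the longest, the law of cosines gives
\begin{equation}\label{range-cos}
-2\beta\leq2\cos\alpha\leq1/\lambda.
\end{equation}

Suppose the upper bound fails. Then there is $\epsilon>0$ with
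$$\sigma:=\tfrac12+\beta+\epsilon<1$$
such that, for infinitely many $d$, some $\sigma d$-normalized measure $\mu$ on $\R^d$ has no similar copy of $\Delta$ in its support. We fix constants in the following order. First,
\begin{equation}\label{def-T}
\log T=\epsilon^{-1}\big(17+2\log(\lambda^2+1)\big).
\end{equation}
Then we take $\eta>0$ sufficiently small in terms of $T$ and $\epsilon$, and put $h=\eta^2$. Finally we let $d\rightarrow\infty$, passing to subsequences when needed.

We write $X\simeq X'$ if $X-X'\rightarrow0$ in probability. By \eqref{moments}, all vectors below have $\|\cdot\|$ bounded in probability.

\subsection{}
We use the notation of Section \ref{sub-channel}. Since $e(0)\leq d$, the second identity in \eqref{IMMSE} gives $\int_0^\infty\E\tr\Sigma_\tau^2\,d\tau\leq d$. By averaging, there is $\tau_0\in[1,1+h]$ such that the times
$$\tau_j=\tau_0+jh,\quad0\leq j\leq J:=\lceil T/h\rceil,$$
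all satisfy $\E\tr\Sigma_{\tau_j}^2\leq d/h$. Note that $1\leq\tau_j\leq T+3$. We may assume that $\tau_0$ converges, and in statements about limits $\tau_j$ stands for its limit. Write
$$w_j=w_{\tau_j},\quad m_j=m_{\tau_j}(w_j),\quad g_j=\sqrt{\tau_j}\,(w_j-x),\quad D_j=\|x-m_j\|^2.$$
Each $g_j$ is a standard Gaussian vector independent of $x$.

The following orthogonality principle will be used repeatedly. Suppose $w_j$ is measurable with respect to a $\sigma$-field $\mathcal F$, and $y$ has law $\mu_{\tau_j,w_j}$ given $\mathcal F$. If $v$ is $\mathcal F$-measurable and $\|v\|$ is bounded in probability, then
\begin{equation}\label{orth}
\langle y-m_j,v\rangle\simeq0.
\end{equation}
Indeed, the conditional mean is $0$, and the conditional variance is at most $\|v\|^2(\tr\Sigma_{\tau_j}^2)^{1/2}/d$, which tends to $0$ in probability. In particular \eqref{orth} holds for $y=x$ when $\mathcal F$ is generated by the observations up to time $\tau_j$.

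\subsection{}
We record four consequences of \eqref{orth}.

Taking $y=x$ and $v=w_j-m_j$, and using $\|w_j-x\|^2\simeq1/\tau_j$, we get
\begin{equation}\label{id-1}
D_j\simeq\frac1{\tau_j}-\|w_j-m_j\|^2,\qquad\langle m_j-x,g_j\rangle\simeq\sqrt{\tau_j}\,D_j.
\end{equation}

Next let $y$ be drawn from $\mu_{\tau_j,w_j}$, given $(x,w_j)$. Then $(y,w_j)$ has the same law as $(x,w_j)$, so the first relation in \eqref{id-1} gives $\|y-m_j\|^2\simeq D_j$. By \eqref{orth} with $v=x-m_j$,
\begin{equation}\label{id-2}
\|y-x\|^2\simeq2D_j.
\end{equation}

For $i<j$, taking $y=x$ and $v=m_i-m_j$ gives
\begin{equation}\label{id-3}
\langle m_i-x,m_j-x\rangle\simeq D_j.
\end{equation}

Finally, the vector $w'=x+(B_{\tau_{j+1}}-B_{\tau_j})/h$ is determined by the observations up to time $\tau_{j+1}$, and $w'-x$ is independent of $(x,m_j)$. For fixed $t\in[0,1]$, put $v=(1-t)m_j+tw'$. Then
\begin{equation}\label{id-4}
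D_{j+1}+\|m_{j+1}-v\|^2\simeq\|x-v\|^2\simeq(1-t)^2D_j+t^2/h.
\end{equation}
The minimum of the right hand side over $t$ is $D_j/(1+hD_j)$.

\subsection{}
Now we bring in the dimension. Since $G_s(\mu)\leq1$ with $s=\sigma d$, the density of $\sqrt T\,w_T$ is at most $(2\pi)^{-d/2}T^{-s/2}$. Comparing its entropy with that of $\gamma$ gives
$$2I(x;w_T)\geq s\log T-d.$$
The function $e(\tau)$ is non-increasing and at most $d$. So by \eqref{IMMSE},
$$h\sum_{j=0}^J\E D_j\geq\frac1d\int_2^Te(\tau)\,d\tau\geq\sigma\log T-3.$$

By \eqref{moments} the $D_j$ are bounded in $L^2$. We may therefore assume that $(D_0,\dots,D_J)$ converges in law, together with its expectation. Choose a point $(\delta_0,\dots,\delta_J)$ in the support of the limit law at which the sum of the coordinates is at least its mean. By \eqref{id-1} and \eqref{id-4},
\begin{equation}\label{profile}
0\leq\delta_j\leq\frac1{\tau_j},\qquad\delta_{j+1}\leq\frac{\delta_j}{1+h\delta_j},\qquad h\sum_{j=0}^J\delta_j\geq\sigma\log T-3.
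\end{equation}
Moreover,
\begin{equation}\label{positive-prob}
\liminf_{d\rightarrow\infty}\mathbb P\big(|D_j-\delta_j|<h,\ \forall\,j\big)>0.
\end{equation}

\section{Choice of Two Scales}\label{sec-scales}

One may think of $\tau_j\delta_j\in[0,1]$ as the local dimension of $\mu$ at the scale $\sqrt{\delta_j}$, divided by $d$. We look for two scales in the ratio $\lambda$ whose local dimensions add up to more than $d$.

\begin{prop}\label{prop-scales}
Let $\kappa=1+2\beta+\epsilon$. There exist $i<j$ such that $\delta_i,\delta_j\in[1/T,1]$ and
$$\lambda^2\leq\frac{\delta_i}{\delta_j}\leq(\lambda^2+h)(1+h),\qquad\tau_i\delta_i+\tau_j\delta_j\geq\kappa.$$
\end{prop}

For $\delta_j>0$ let $H_j=[\delta_j^{-1},\delta_j^{-1}+h)$, and let $H$ be the union of these intervals. By \eqref{profile} they are disjoint, increasing in $j$, and contained in $[1,\infty)$. Denote $\phi(r)=|H\cap[0,r]|$. If $r\in H_j$ then $\phi(r)\leq(j+1)h\leq\tau_j$, so
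\begin{equation}\label{phi-bound}
\phi(r)/r\leq\tau_j\delta_j,\quad\forall\,r\in H_j.
\end{equation}
Since $\delta_j\leq(1+jh)^{-1}$, we have $\sum_j(h\delta_j)^2\leq2$, and therefore
$$\int_H\frac{dr}{r}=\sum_j\log(1+h\delta_j)\geq\sigma\log T-4.$$
As $|H|\leq3T$, it follows that
\begin{equation}\label{H-large}
\int_{H\cap[1,T]}\frac{dr}r\geq\sigma\log T-7.
\end{equation}

Put $\Lambda=\lambda^2+h$ and consider the Lipschitz function
$$\Xi(r)=\phi(r)+\frac{\phi(\Lambda r)}{\Lambda}-\kappa r,\qquad\Xi'(r)=\mathbf 1_H(r)+\mathbf 1_H(\Lambda r)-\kappa\ \text{ a.e.}$$
We claim that some $r\leq T/\Lambda$ satisfies $r\in H$, $\Lambda r\in H$ and $\Xi(r)\geq0$.

Suppose not. Since $\kappa>1$, we then have $\Xi'<0$ almost everywhere on $\{\Xi\geq0\}\cap[0,T/\Lambda]$. As $\Xi(0)=0$, this forces $\Xi\leq0$ on $[0,T/\Lambda]$. Integrating by parts,
$$\int_1^{T/\Lambda}\Xi'(r)\,\frac{dr}r\leq-\Xi(1)\leq\kappa<2.$$
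On the other hand $2\sigma-\kappa=\epsilon$, so by \eqref{H-large} the left hand side is at least
$$\epsilon\log T-14-2\log\Lambda,$$
which is at least $3$ by \eqref{def-T}. This proves the claim.

Let $r\in H_i$ and $\Lambda r\in H_j$. Then $i<j$, because $\Lambda r-r\geq h$. The bounds on $\delta_i$, $\delta_j$ and $\delta_i/\delta_j$ follow from the definition of $H_i,H_j$. The last inequality in the proposition follows from $\Xi(r)\geq0$ and \eqref{phi-bound}.

\section{Proof of the Upper Bound in Theorem \ref{thm-triangle}: Analytic Interpolation}\label{sec-interpolation}

Fix $i<j$ from Proposition \ref{prop-scales}. For $-1<\varrho<1$, let $g,g'$ be standard Gaussian vectors with correlation $\varrho$, independent of $x\sim\mu$. Put
$$w=x+\frac g{\sqrt{\tau_i}},\quad w'=x+\frac{g'}{\sqrt{\tau_j}},\qquad a=m_{\tau_i}(w)-x,\quad b=m_{\tau_j}(w')-x.$$
Given $(x,g,g')$, draw $y\sim\mu_{\tau_i,w}$ and $z\sim\mu_{\tau_j,w'}$ independently.

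The laws of $(x,g,y)$ and of $(x,g',z)$ do not depend on $\varrho$. So \eqref{orth}, \eqref{id-1} and \eqref{id-2} apply to each of them, and for every fixed $\varrho$,
\begin{equation}\label{sides}
\|y-x\|^2\simeq2\|a\|^2,\quad\|z-x\|^2\simeq2\|b\|^2,\quad\langle y-x,z-x\rangle\simeq\langle a,b\rangle,
\end{equation}
\begin{equation}\label{widths}
\langle a,g\rangle\simeq\sqrt{\tau_i}\,\|a\|^2,\qquad\langle b,g'\rangle\simeq\sqrt{\tau_j}\,\|b\|^2.
\end{equation}
The last relation in \eqref{sides} comes from applying \eqref{orth} first to $y$ and then to $z$.

Let $\chi(x,g)$ and $\chi'(x,g')$ be the indicators of the events $|\|a\|^2-\delta_i|<h$ and $|\|b\|^2-\delta_j|<h$. On these events $a,b\neq0$, since $h<1/T$. Define a measure $\nu^d_\varrho$ on $[-1,1]$ by
$$\int f\,d\nu^d_\varrho=\E\,\chi\chi'\,f\big(\cos\angle(a,b)\big).$$
Its $n$-th moment has the form \eqref{Mehler}, with $A=\chi\,(a/|a|)^{\otimes n}$ and $B=\chi'\,(b/|b|)^{\otimes n}$. Hence $\int e^{tr}d\nu^d_\varrho(r)$ extends to an analytic function of $(\varrho,t)\in\{|\varrho|<1\}\times\C$, bounded by $e^{|t|}$.

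By Montel's theorem we may assume these functions converge locally uniformly. Then there are measures $\nu_\varrho$ such that $\nu^d_{\varrho_d}\rightarrow\nu_\varrho$ weakly whenever $\varrho_d\rightarrow\varrho\in(-1,1)$. They satisfy the analyticity assumption in Proposition \ref{prop-gap}.

Denote $c=2\cos\alpha$. We establish three properties of $\nu_\varrho$.

\subsection*{A gap for every correlation}
We claim that
\begin{equation}\label{gap}
\nu_\varrho\big((c-\eta,c+\eta)\big)=0,\quad\forall\,\varrho\in(-1,1).
\end{equation}
Otherwise, with probability bounded below, $\chi\chi'=1$ and $|\cos\angle(a,b)-c|<\eta$. By \eqref{sides} and Proposition \ref{prop-scales}, with probability bounded below we then have
$$\|y-x\|^2=2\delta_i+O_T(\eta),\qquad\|z-x\|^2=\frac{2\delta_i}{\lambda^2}+O_T(\eta),$$
$$\langle y-x,z-x\rangle=\frac{2\delta_i}{\lambda}\cos\alpha+O_T(\eta).$$
In other words $|Q(x,y,z)-q|_\infty\leq C_T\eta$, where $q\in(0,8]^3$ is the vector of squared side lengths of a triangle similar to $\Delta$.

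By \eqref{moments}, $\|w\|,\|w'\|\leq3$ with probability tending to $1$. For such $w$, Jensen's inequality shows that the denominator in \eqref{posterior} is at least $e^{-\tau(d+|w|^2)}\geq e^{-10\tau d}$. So on this event the law of $(x,y,z)$ is dominated by $e^{20(T+3)d}\mu^3$. Consequently, for some $p>0$ and all large $d$,
$$\mu^3\{|Q-q|_\infty\leq C_T\eta\}\geq p\,e^{-20(T+3)d}.$$
By Proposition \ref{prop-exact}, the left hand side is at most $C^d(CC_T\eta/\epsilon)^{\epsilon d/2}$. This is a contradiction if $\eta$ was chosen small enough in terms of $T$ and $\epsilon$. So \eqref{gap} holds.

\subsection*{Correlations near $-1$}
Suppose $\arccos(-\varrho)\leq\epsilon/4$. On the event $\chi\chi'=1$, let $\vartheta=\angle(a,g)$ and $\vartheta'=\angle(b,g')$. The following estimates hold on this event, up to errors that tend to $0$ in probability.

By \eqref{widths}, $\cos\vartheta=\sqrt{\tau_i}\|a\|$ and $\cos\vartheta'=\sqrt{\tau_j}\|b\|$. In particular $\vartheta,\vartheta'\leq\pi/2$. By Proposition \ref{prop-scales},
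$$\cos(\vartheta+\vartheta')\cos(\vartheta-\vartheta')=\cos^2\vartheta+\cos^2\vartheta'-1\geq\kappa-1-2(T+3)h\geq2\beta+\tfrac34\epsilon.$$
Hence $\cos(\vartheta+\vartheta')\geq2\beta+\frac34\epsilon$. The triangle inequality on the sphere gives
$$\angle(a,-b)\leq\vartheta+\angle(g,-g')+\vartheta'\leq\vartheta+\vartheta'+\epsilon/4.$$
Therefore, by \eqref{range-cos},
$$\cos\angle(a,b)\leq-2\beta-\epsilon/2\leq c-\epsilon/2.$$
As $\eta<\epsilon/2$, we conclude that
\begin{equation}\label{left}
\supp\nu_\varrho\subset[-1,c-\eta],\quad\forall\,\varrho\in\big(-1,-\cos(\epsilon/4)\big].
\end{equation}

\subsection*{The correlation of the Brownian path}
Take $\varrho=\sqrt{\tau_i/\tau_j}$. This depends on $d$ and converges to some $\varrho_+\in(0,1)$, because $\tau_j\geq\tau_i+h$. For this value, $(x,g,g')$ has the same law as $(x,g_i,g_j)$ in Section \ref{sec-observation}.

By \eqref{positive-prob}, the event $\chi\chi'=1$ has probability bounded below. On this event \eqref{id-3} gives $\cos\angle(a,b)\simeq\|b\|/\|a\|$. By Proposition \ref{prop-scales} and \eqref{range-cos},
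$$\frac{\|b\|}{\|a\|}\geq\frac1\lambda-C_Th\geq c-\frac\eta4.$$
Hence
\begin{equation}\label{right}
\nu_{\varrho_+}\big([c-\eta/2,1]\big)>0.
\end{equation}

Now apply Proposition \ref{prop-gap} to the interval $(c-\eta,c+\eta)$. By \eqref{gap} and \eqref{left} it gives $\supp\nu_{\varrho_+}\subset[-1,c-\eta]$, which contradicts \eqref{right}. This proves the upper bound in Theorem \ref{thm-triangle}.

\section{Lower Bounds}\label{sec-examples}

\subsection*{Proof of the lower bound in Theorem \ref{thm-triangle}}
When $\lambda^2$ is rational this follows from Theorem 2.3 in \cite{Mat17}. In general we adapt M\'ath\'e's construction. We use Lemma 8.1 in \cite{Mat17}, which states the following. If $h_n\rightarrow0$ sufficiently fast and $E_n$ is $h_n$-dense in $\R^d$, then the intersection of the closed $h_n^2/(2\log h_n^{-1})$-neighborhoods of the sets $E_n$ has dimension at least $d/2$.

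With a suitable labeling, every similar copy of $\Delta$ is a non-collinear zero of
$$\begin{aligned}
F(x_1,x_2,x_3)&=|x_2-x_1|^2-\lambda^2|x_3-x_1|^2\\&=f_1(x_1)+f_2(x_2)+f_3(x_3)-2x_1\cdot(x_2-\lambda^2x_3),
\end{aligned}$$
where each $f_i$ is a multiple of $|\cdot|^2$. Fix such a zero $(a_1,a_2,a_3)$. The three partial gradients $\nabla_iF$ are nonzero there. So we can choose vectors $v_i$ and $r>0$ such that the balls $B(a_i,3r)$ are disjoint and $|v_i\cdot\nabla_iF-1|\leq\frac1{20}$ on their product.

Given a small $h>0$, let $N=\lceil2\sqrt d/h\rceil$ and consider the lattices
$$\Gamma_1=\Gamma_2=N^{-1}\Z^d,\qquad\Gamma_3=(\lambda^2N)^{-1}\Z^d.$$
On $\Gamma_1\times\Gamma_2\times\Gamma_3$ the last term in $F$ lies in $N^{-2}\Z$. Move each $p\in\Gamma_i$ to $p+tv_i$, where $t\in[0,N^{-2})$ is determined by
$$f_i(p)+t\in N^{-2}\big(\Z+\tfrac16\big).$$
By the mean value theorem, on triples of moved points in $\prod_iB(a_i,2r)$ the function $N^2F$ is within $\frac3{20}$ of $\Z+\frac12$.

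Let $E_h$ consist of the moved points of $\Gamma_i$ in $B(a_i,2r)$, $i=1,2,3$, together with the complement of these three balls. Then $E_h$ is $h$-dense. For small $h$, the function $F$ has no zero $(x_1,x_2,x_3)\in\prod_iB(a_i,r)$ with every $x_i$ within $h^2/\log h^{-1}$ of $E_h$.

Countably many products $\prod_iB(a_i,r)$ cover all non-collinear zeros of $F$. We treat the $n$-th product at the scale $h_n$ and apply M\'ath\'e's lemma. The result is a closed set of dimension at least $d/2$ with no similar copy of $\Delta$. Taking compact subsets gives $\theta(d,\Delta)\geq d/2$.

\subsection*{Proof of Proposition \ref{prop-flat}}
By Behrend's theorem \cite{Beh46}, there is $A\subset\{0,\dots,N-1\}$ with $|A|=N^{1-o(1)}$ and no nontrivial three-term arithmetic progression. Let
$$K=\Big\{\sum_{n\geq1}a_n(10N)^{-n}:a_n\in A\Big\}.$$
Suppose $a,b,c\in K$ are not all equal, and let $n$ be the first position where their digits are not all equal. Then $|a_n+c_n-2b_n|\geq1$, and so
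$$|a+c-2b|\geq\tfrac12(10N)^{-n},\qquad|a-c|\leq2N(10N)^{-n}.$$
Thus $|a+c-2b|\geq|a-c|/(4N)$ for all $a,b,c\in K$. Summing squares over the coordinates,
$$|x+z-2y|\geq\frac{|x-z|}{4N},\quad\forall\,x,y,z\in K^d.$$
A similar copy of $\Delta_\alpha$ with apex $y$ satisfies $|x+z-2y|=|x-z|\cot(\alpha/2)$. So $K^d$ contains no such copy once $\cot(\alpha/2)<1/(4N)$. Finally
$$\frac{\dH K^d}{d}=\frac{\log|A|}{\log(10N)},$$
which does not depend on $d$ and tends to $1$ as $N\rightarrow\infty$.

\end{document}
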